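\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage[top=1in,bottom=1in,left=0.75in,right=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A Short Analysis of Coxian-$2$ Load Balancing via Generating Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits load balancing among $N$ servers with finite buffers, Coxian-2 service times and load $\lambda=1-N^{-\alpha}$, $0<\alpha<0.5$. Liu, Gong and Ying bounded the steady-state number of jobs per server by $\lambda+O(\log N/\sqrt N)$ for a class of policies that contains join-the-shortest-queue and join-the-idle-queue. Their argument combines Stein's method with an iterative state space collapse. We give a short proof of their theorem that needs neither tool, for the same policies, with the same constants and for every buffer size. It consists of three drift identities and the convexity of a log-moment generating function. It also yields an exponential moment bound, which improves the mean to $\lambda+O(1/\sqrt N)$.
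\end{abstract}

\section{Introduction}
A dispatcher in a large data center tries to send each job to a server that can start on it at once. When service times are exponential, simple policies succeed for almost all jobs, even as the load tends to one \cite{LiuYin_20}. Real service times are seldom exponential, and the analysis is then harder. The departure rate depends on the phases of the jobs in service, so having many busy servers does not guarantee that the system is draining. Liu, Gong and Ying \cite{LGY} handled the Coxian-2 distribution by showing, one region at a time, that unfavorable mixes of phases are rare. This paper asks: {\em can their bound be proved without locating the mix of phases at all?} We show that it can. Once jobs are weighted suitably by phase, a single phase appears in each drift computation, and the resulting inequalities can be chained together.

\subsection{Related Work}
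For exponential service times, join-the-shortest-queue was analyzed in the Halfin--Whitt regime in \cite{EscGam_18,Bra_20}, and \cite{You_26} obtained stationary limits for a family of policies that prefer idle servers. For $0<\alpha<0.5$, \cite{LiuYin_20} established zero waiting by Stein's method and state space collapse (SSC). Beyond the exponential case, \cite{BraLuPra_12,Sto_15} treated distributions with a decreasing hazard rate, and \cite{FosSto_17} treated join-the-idle-queue with general service times at loads below $0.5$.

The closest work is \cite{LGY}, to which the model, the policy class and the theorem are due. Its proof has fourteen lemmas. Four Lyapunov functions are used in succession, each with a tail bound on the region left by the previous ones, and the outcome is inserted into a Stein equation. The sequel \cite{LGY2} covers any finite number of Coxian phases, for a smaller policy class, by iterating upper and lower bounds toward a fixed point. We know of no proof of the theorem simpler than the one in \cite{LGY}.

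Our tools are standard. Exponential test functions are classical in drift analysis \cite{Haj_82}. Setting their stationary drift to zero is the basis of the transform method \cite{BraDaiMiy_17,HurMag_20}, which \cite{JhuHurMag_23} used for tail bounds. Integrating a bound on the derivative of a log-moment generating function is the last step of Herbst's argument \cite{Led_01}; see also \cite{Cha_07}. Counting waiting jobs together with the jobs in their first phase is customary for phase-type queues \cite{DaiHeTez_10}, and we use the finite buffer exactly as \cite{LiuYin_20,LGY} do. Lemma~\ref{lem:compare} was suggested by Reed's representation \cite{Ree_09} of the $G/GI/N$ population as an infinite-server term plus an average of past numbers of waiting jobs. The proofs below do not rely on any result of these papers.

\subsection{Main Contributions}
The key step is a comparison, valid under every policy, between the generating function of the number of jobs in the system and that of the number waiting (Lemma~\ref{lem:compare}). The assumption on the policy is then needed only once. We obtain the following.
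\begin{itemize}
\item A proof of Theorem 1 of \cite{LGY}, contained entirely in Section~\ref{sec:proof}. It has no Stein equation, no Taylor expansion of the generator, no Lyapunov tail bound and no SSC.
\item A stronger conclusion from the same computation: a bound on an exponential moment at the scale $1/\sqrt N$, valid whenever $\log N\geq4$.
\item An extension of that bound to Coxian distributions with any finite number of phases (Appendix~\ref{app:M}).
\end{itemize}

\section{Model and Main Results}
We keep the model and notation of \cite{LGY}. Jobs arrive at $N$ identical servers as a Poisson process of rate $\lambda N$, where $\lambda=1-N^{-\alpha}$ and $0<\alpha<0.5$. A server works on one job at a time and holds at most $b\geq1$ jobs. A job sent to a full server is lost. Service starts with an exponential phase of rate $\mu_1>0$. With probability $p\in[0,1)$ an exponential phase of rate $\mu_2>0$ follows, and otherwise the job leaves. Time is scaled so that
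\begin{equation}
\frac1{\mu_1}+\frac p{\mu_2}=1. \label{eq:mean}
\end{equation}

Let $s_{i,m}$ be the fraction of servers that hold at least $i$ jobs and are working in phase $m$, and let $s_i=s_{i,1}+s_{i,2}$. Both are zero for $i>b$. A policy routes each job according to the current state $s=(s_{i,m})$, so the state evolves as a finite continuous-time Markov chain. We write $S$ for a random state drawn from a stationary distribution of this chain, and $A_i(s)$ for the probability that a job arriving in state $s$ is sent to a server with at least $i$ jobs. Logarithms are natural. Set
\begin{gather*}
w_l=\min\{(1-p)\mu_1,\mu_2\},\qquad w_u=\max\{(1-p)\mu_1,\mu_2\},\qquad \mu_{\max}=\max\{\mu_1,\mu_2\},\\
c=\frac{1+\mu_1+\mu_2}{w_l},\qquad \sigma=\frac1{\mu_1}+\frac1{\mu_2}.
\end{gather*}
The policy class of \cite{LGY} is
\begin{equation}
\Pi=\left\{\pi ~\left|~ A_1(s)\leq\frac1{\sqrt N}\ \text{ under $\pi$ whenever }\ s_1\leq\lambda+\frac{c\log N}{\sqrt N}\right.\right\}. \label{eq:Pi}
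\end{equation}

\begin{theorem}\label{thm:main}
Let $k=\left(1+\frac{w_ub}{w_l}\right)(c+2\mu_1)$ and $K=2\sigma+\frac{4b}{w_l}$. If $\log N\geq4$, then every policy in $\Pi$ satisfies
\begin{equation}
\E\left[\exp\left(\sqrt N\left(\sum_{i=1}^bS_i-\lambda\right)\right)\right]\leq e^K, \label{eq:exp}
\end{equation}
and consequently
\begin{equation}
\E\left[\max\left\{\sum_{i=1}^bS_i-\lambda-\frac{k\log N}{\sqrt N},0\right\}\right]\leq N^{-(k+1)/2}\leq\frac{7\mu_{\max}}{\sqrt N\log N}. \label{eq:main}
\end{equation}
\hfill$\square$
\end{theorem}

Theorem 1 of \cite{LGY} is the outer inequality in \eqref{eq:main}, with the same $k$. It is stated there under the condition
\[
\frac{N^{0.5-\alpha}}{c}\geq\log N\geq\frac{3.5\,\mu_{\max}}{\min\{\mu_1/16,\ \mu_2/12,\ \mu_1\mu_2/40\}}.
\]
This condition forces $\log N\geq56$, so Theorem~\ref{thm:main} contains that result in full.

The following policies belong to $\Pi$ once $N^{0.5-\alpha}\geq2c\log N$, which makes the threshold in \eqref{eq:Pi} at most $1-N^{-\alpha}/2$.
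\begin{itemize}
\item {\bf Join-the-Shortest-Queue (JSQ), Join-the-Idle-Queue (JIQ) and Idle-One-First (I1F)}: each picks an idle server when there is one, so $A_1(s)=\mathbb I_{\{s_1=1\}}$.
\item {\bf Power-of-$d$-Choices (Po$d$)} with $d\geq N^\alpha\log N$: the job joins the shortest of $d$ sampled queues, so $A_1(s)\leq s_1^d\leq e^{-dN^{-\alpha}/2}\leq1/\sqrt N$ up to the threshold.
\end{itemize}

Zero waiting follows from \eqref{eq:exp}. Let $\mathbb P(\mathcal W)$ be the steady-state probability that an arriving job is sent to a busy server.

\begin{cor}\label{cor:wait}
Suppose that $\log N\geq4$.
\begin{itemize}
\item Under any policy in $\Pi$,
\[
\E\left[\sum_{i=1}^bS_i\right]\leq\lambda+\frac K{\sqrt N}
\qquad\text{and}\qquad
\mathbb P(\mathcal W)\leq\frac1{\sqrt N}+\frac{e^K}{N^c}.
\]
\item Under JSQ, JIQ and I1F, if $N^{0.5-\alpha}\geq2c\log N$, then $\mathbb P(\mathcal W)\leq\exp\left(K-N^{0.5-\alpha}\right)$.
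\end{itemize}
\hfill$\square$
\end{cor}
The corollary is proved in Appendix~\ref{app:cor}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The proof has three ingredients: drift identities, convexity, and a comparison of generating functions. Write $\Lambda=\lambda N$ and
\[
y_0=N\sum_{i=2}^bs_i,\qquad y_1=Ns_{1,1},\qquad y_2=Ns_{1,2}
\]
for the numbers of jobs that are waiting, in phase 1 and in phase 2. Their values at $S$ are $Y_0,Y_1,Y_2$, and $Y=Y_0+Y_1+Y_2=N\sum_{i=1}^bS_i$ is the total number of jobs.

\subsection{Drift Identities}
Five events change the state.
\begin{itemize}
\item Event 1: A job joins an idle server, at rate $\Lambda(1-A_1(s))$. This adds one to $y_1$.
\item Event 2: A job joins a buffer, at rate $\Lambda(A_1(s)-A_b(s))$. This adds one to $y_0$.
\item Event 3: A job leaves after phase 1, at rate $(1-p)\mu_1y_1$. This takes one from $y_1$.
\item Event 4: A job enters phase 2, at rate $p\mu_1y_1$. This moves one from $y_1$ to $y_2$.
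\item Event 5: A job leaves after phase 2, at rate $\mu_2y_2$. This takes one from $y_2$.
\end{itemize}
When Event 3 or 5 occurs at a server with a nonempty buffer, the next job starts service, which in addition moves one from $y_0$ to $y_1$. This extra move does not change $y_0+y_1$. Since $s_2\geq\cdots\geq s_b$, its total rate is
\begin{equation}
D(s)=N\left((1-p)\mu_1s_{2,1}+\mu_2s_{2,2}\right)\geq w_lNs_2\geq\frac{w_l}{b}\,y_0. \label{eq:D}
\end{equation}

\begin{lemma}\label{lem:drift}
Under any policy and for any $z>1$,
\begin{align}
\E\left[Y_0z^{Y_0}\right]&\leq\frac{\Lambda zb}{w_l}\,\E\left[A_1(S)z^{Y_0}\right], \label{eq:0}\\
\E\left[Y_1z^{Y_0+Y_1}\right]&\leq\frac{\Lambda z}{\mu_1}\,\E\left[z^{Y_0+Y_1}\right]. \label{eq:1}
\end{align}
If $p>0$ and $r=1+(z-1)/p$, then also
\begin{equation}
\E\left[Y_2z^{Y_0+Y_1}r^{Y_2}\right]\leq\frac{\Lambda pr}{\mu_2}\,\E\left[z^{Y_0+Y_1}r^{Y_2}\right]. \label{eq:2}
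\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the generator of the chain, and let $f_0=z^{y_0}$, $f_1=z^{y_0+y_1}$ and, if $p>0$, $f_2=z^{y_0+y_1}r^{y_2}$. The list of events gives
\begin{align*}
\frac{Gf_0}{f_0}&=\Lambda(A_1-A_b)(z-1)-D\,\frac{z-1}{z},\\
\frac{Gf_1}{f_1}&=\Lambda(1-A_b)(z-1)-\mu_1y_1\frac{z-1}{z},\\
\frac{Gf_2}{f_2}&=\Lambda(1-A_b)(z-1)+\mu_1y_1\left(\frac{1-p+pr}{z}-1\right)-\mu_2y_2\frac{r-1}{r}.
\end{align*}
The weight $r$ is chosen so that $1-p+pr=z$, and therefore the $y_1$ term in the last line vanishes. The state space is finite, so $\E[Gf_j(S)]=0$ for each $j$. Discard the nonpositive terms containing $A_b$ and divide by $z-1$. For $j=0$, together with \eqref{eq:D}, this gives \eqref{eq:0}. For $j=1$ it gives \eqref{eq:1}. For $j=2$ it gives \eqref{eq:2}, because $r-1=(z-1)/p$.
\end{proof}

\subsection{Convexity}
The next standard fact turns a bound on a weighted mean, such as \eqref{eq:1} or \eqref{eq:2}, into a bound on a generating function.

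\begin{lemma}\label{lem:convex}
Let $U>0$ and $X$ be random variables that take finitely many values, and let $1<z\leq r$. If $\E[XUr^X]\leq a\,\E[Ur^X]$, then $\E[Uz^X]\leq z^a\,\E[U]$.
\end{lemma}

\begin{proof}
The function $\phi(t)=\log\E[Ue^{tX}]$ is convex by H\"older's inequality, and the hypothesis says that $\phi'(\log r)\leq a$. Hence $\phi'\leq a$ on $[0,\log z]$, and $\phi(\log z)\leq\phi(0)+a\log z$.
\end{proof}

\subsection{Comparison of Generating Functions}
We now remove the two phases from $\E[z^Y]$, one after the other.

\begin{lemma}\label{lem:compare}
Under any policy and for any $z>1$,
\[
\E\left[z^{Y-\Lambda}\right]\leq z^{\Lambda\sigma(z-1)}\,\E\left[z^{Y_0}\right].
\]
\end{lemma}

\begin{proof}
If $p>0$, apply Lemma~\ref{lem:convex} to \eqref{eq:2} with $U=z^{Y_0+Y_1}$ and $X=Y_2$. Since $r\geq z$ and $pr=p+z-1$, we get
\[
\E\left[z^Y\right]\leq z^{\Lambda(p+z-1)/\mu_2}\,\E\left[z^{Y_0+Y_1}\right].
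\]
This also holds if $p=0$, because then $Y_2=0$ almost surely. Next apply Lemma~\ref{lem:convex} to \eqref{eq:1}, with $U=z^{Y_0}$, $X=Y_1$ and $z$ in the role of $r$:
\[
\E\left[z^{Y_0+Y_1}\right]\leq z^{\Lambda z/\mu_1}\,\E\left[z^{Y_0}\right].
\]
By \eqref{eq:mean}, the two exponents add up to $\Lambda+\Lambda\sigma(z-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first compare the constants. From \eqref{eq:mean} we have $\mu_1\geq1$ and $w_u=\frac{w_u}{\mu_1}+\frac{pw_u}{\mu_2}\geq(1-p)+p=1$. Together with $w_l\leq\mu_2$, this gives
\begin{equation}
1\leq\sigma\leq1+\frac1{\mu_2}\leq c
\qquad\text{and}\qquad
k\geq c+\frac{2b}{w_l}\geq\frac K2\geq1. \label{eq:const}
\end{equation}

Take $z=e^{1/\sqrt N}$. Since $e^x\leq1+2x$ on $[0,1]$, we have $z-1\leq2/\sqrt N\leq1$. As $\Lambda\leq N$, Lemma~\ref{lem:compare} gives
\begin{equation}
\E\left[z^{Y-\Lambda}\right]\leq e^{2\sigma}\,\E\left[z^{Y_0}\right]. \label{eq:cmp}
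\end{equation}
The left side is the expectation in \eqref{eq:exp}, so it remains to bound $\E[z^{Y_0}]$.

A policy in $\Pi$ satisfies, in every state,
\begin{equation}
A_1(s)\leq\frac1{\sqrt N}+N^{-c}e^{\sqrt N(s_1-\lambda)}=\frac1{\sqrt N}+N^{-c}z^{y_1+y_2-\Lambda}, \label{eq:A}
\end{equation}
because the second term exceeds one when $s_1$ is above the threshold in \eqref{eq:Pi}. Multiply by $z^{y_0}$, take expectations and use \eqref{eq:cmp}:
\[
\E\left[A_1(S)z^{Y_0}\right]\leq\left(\frac1{\sqrt N}+N^{-c}e^{2\sigma}\right)\E\left[z^{Y_0}\right]\leq\frac2{\sqrt N}\,\E\left[z^{Y_0}\right].
\]
The last step holds because $e^2\leq\sqrt N$ and \eqref{eq:const} give $N^{-c}e^{2\sigma}\leq N^{-c/2}\leq N^{-1/2}$. Substituting into \eqref{eq:0} and using $\Lambda z\leq2N$, we obtain
\[
\E\left[Y_0z^{Y_0}\right]\leq\frac{4b\sqrt N}{w_l}\,\E\left[z^{Y_0}\right].
\]
Lemma~\ref{lem:convex}, with $U=1$, $X=Y_0$ and $r=z$, now gives $\E[z^{Y_0}]\leq e^{4b/w_l}$. With \eqref{eq:cmp}, this proves \eqref{eq:exp}.

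Finally, $\max\{x,0\}\leq e^{\sqrt Nx}/\sqrt N$ for every real $x$, and $e^K\leq e^{2k}\leq N^{k/2}$ by \eqref{eq:const}. So \eqref{eq:exp} implies
\[
\E\left[\max\left\{\sum_{i=1}^bS_i-\lambda-\frac{k\log N}{\sqrt N},0\right\}\right]\leq\frac{e^KN^{-k}}{\sqrt N}\leq N^{-(k+1)/2}.
\]
Since $k\geq1$, $\sqrt N\geq\log N$ and $\mu_{\max}\geq1$, we have $N^{-(k+1)/2}\leq\frac1N\leq\frac{7\mu_{\max}}{\sqrt N\log N}$. This proves \eqref{eq:main}. \hfill$\square$

\medskip
{\bf Remark:} In the arXiv version of \cite{LGY}, the drift estimate behind the lower bound on $S_{1,1}$ uses the inequality $1-\frac1{\mu_1N^\alpha}\leq\lambda+\frac{c\log N}{\sqrt N}$. It is equivalent to $(1-\frac1{\mu_1})N^{0.5-\alpha}\leq c\log N$, which fails when $p>0$ and $N$ is large. This does not affect the four policies named there, since they keep $A_1(s)$ small up to $s_1=1-\frac1{\mu_1N^\alpha}$, but the step as written does not cover all of $\Pi$. The proof above uses the policy only through \eqref{eq:A}, and so covers the whole class.

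\section{Conclusions}
We proved the steady-state bound of \cite{LGY} from three drift identities and convexity, and strengthened it to an exponential moment bound. The phases are handled by Lemma~\ref{lem:compare}, which does not depend on the policy, and the policy enters through the single inequality \eqref{eq:A}. The argument bypasses the high-probability lower bounds on $S_{1,1}$ and $S_{1,2}$ that appear as intermediate results in \cite{LGY}, and it does not recover them. The buffer size enters the constants only through \eqref{eq:D}. A bound uniform in $b$ by this method would need a better estimate of the rate at which waiting jobs start service.

\appendices

\section{Coxian-$M$ Service Times}\label{app:M}
This appendix is not needed for Theorem~\ref{thm:main}. Suppose that service has $M$ exponential phases with rates $\mu_1,\dots,\mu_M$. After phase $m$ a job continues to phase $m+1$ with probability $p_m$, where $0<p_m<1$ for $m<M$ and $p_M=0$. It therefore reaches phase $m$ with probability $P_m=\prod_{j<m}p_j$. Assume that $\sum_mP_m/\mu_m=1$, and redefine
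\[
w_l=\min_m\,(1-p_m)\mu_m,\qquad \sigma=\sum_{m=1}^M\frac1{\mu_m},\qquad s_i=\sum_{m=1}^Ms_{i,m}.
\]

\begin{theorem}\label{thm:M}
Define $\Pi$ by \eqref{eq:Pi} with any constant $c\geq\sigma$. If $\log N\geq4$, then every policy in $\Pi$ satisfies \eqref{eq:exp} with $K=2\sigma+4b/w_l$.
\end{theorem}

\begin{proof}
Let $y_m=Ns_{1,m}$ for $1\leq m\leq M$ and $Y=Y_0+\cdots+Y_M$. The proof of \eqref{eq:exp} used only $1\leq\sigma\leq c$, \eqref{eq:0}, \eqref{eq:A} and Lemma~\ref{lem:compare}. The first three hold as before, with $y_1+\cdots+y_M$ in place of $y_1+y_2$. So it suffices to prove Lemma~\ref{lem:compare} in this setting.

Let $r_m=1+(z-1)/P_m$, so that $z=r_1\leq\cdots\leq r_M$. For $0\leq m\leq M$, put
\[
f_m=z^{y_0}\prod_{j=1}^mr_j^{y_j}\qquad\text{and}\qquad \ell_m=\log\E[f_m(S)].
\]
Fix $m\geq1$. Moving a job from a buffer to phase 1 does not change $f_m$, and neither does the completion of a phase $j>m$. Completions of a phase $j<m$ contribute no drift, because $1-p_j+p_jr_{j+1}=r_j$. Hence
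\[
\frac{Gf_m}{f_m}=\Lambda(1-A_b)(z-1)-\mu_my_m\frac{r_m-1}{r_m}.
\]
Stationarity gives $\E[Y_mf_m(S)]\leq a_m\E[f_m(S)]$ with $a_m=\Lambda P_mr_m/\mu_m=\Lambda(P_m+z-1)/\mu_m$. Lemma~\ref{lem:convex}, with $U=f_{m-1}(S)$, $X=Y_m$ and both bases equal to $r_m$, then gives $\ell_m-\ell_{m-1}\leq a_m\log r_m$.

Let $t_m=\log z/\log r_m$ and $t_{M+1}=0$. The numbers $t_m-t_{m+1}$, $1\leq m\leq M$, are nonnegative and sum to $t_1=1$, and $z^Y=\prod_{m=1}^Mf_m(S)^{t_m-t_{m+1}}$. By H\"older's inequality and summation by parts,
\[
\log\E\left[z^Y\right]\leq\sum_{m=1}^M(t_m-t_{m+1})\ell_m=\ell_0+\sum_{m=1}^Mt_m(\ell_m-\ell_{m-1})\leq\ell_0+\log z\sum_{m=1}^Ma_m.
\]
Since $\sum_ma_m=\Lambda+\Lambda\sigma(z-1)$, this is the inequality of Lemma~\ref{lem:compare}.
\end{proof}

\section{Proof of the Corollary}\label{app:cor}
The bound on the mean follows from \eqref{eq:exp} by Jensen's inequality. Arrivals are Poisson, so $\mathbb P(\mathcal W)=\E[A_1(S)]$. Taking expectations in \eqref{eq:A}, and using $S_1\leq\sum_iS_i$ and \eqref{eq:exp}, we get $\mathbb P(\mathcal W)\leq N^{-1/2}+N^{-c}e^K$.

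When $N^{0.5-\alpha}\geq2c\log N$, the policies JSQ, JIQ and I1F belong to $\Pi$. For them, Markov's inequality and \eqref{eq:exp} give
\[
\mathbb P(\mathcal W)=\mathbb P(S_1=1)\leq\mathbb P\left(\sum_{i=1}^bS_i-\lambda\geq N^{-\alpha}\right)\leq\exp\left(K-N^{0.5-\alpha}\right).
\]

\end{document}
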